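\documentclass[reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ric}{\operatorname{Ric}}

\title[A short proof of Cairo's theorem]{On the causality of gravitational pp-waves:
A short proof of Cairo's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Cairo's theorem that a distinguishing gravitational pp-wave is a
plane wave. The proof needs only the mean value property of harmonic functions, and it works
in every dimension. We then deduce the null version of Anderson's rigidity theorem directly,
without a splitting theorem and without assuming transversal completeness.
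\end{abstract}
\maketitle

\section{Introduction}

For $n\geq2$, a \emph{pp-wave} is the space $\R^{n+2}$, with coordinates
$(u,v,x)\in\R\times\R\times\R^n$, carrying a metric
\begin{equation}\label{e-pp}
g=2\,du\,dv-H(u,x)\,du^2+|dx|^2
\end{equation}
with $H$ smooth. These metrics go back to Brinkmann \cite{Bri25}; see \cite{RAC23} for a
survey. The Ricci tensor of \eqref{e-pp} is $\frac12(\Delta_xH)\,du^2$, and the wave is
called \emph{gravitational} when it vanishes, that is, when each $H(u,\cdot)$ is harmonic. It
is a \emph{plane wave} when each $H(u,\cdot)$ is a polynomial of degree at most $2$.

Our main purpose is to give a simpler proof of the following theorem, which for $n=2$ is due
to Cairo \cite[Theorem~1.1]{Cai26a}.

\begin{theorem}[Causality of gravitational pp-waves]\label{t-main}
If a gravitational pp-wave is future-distinguishing or past-distinguishing, then it is a
plane wave. Hence, among gravitational pp-waves, the distinguishing ones, the strongly causal
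ones and the plane waves are the same.
\end{theorem}

The idea is to displace a path $\gamma(u)$ in $\R^n$ to $\gamma(u)+\chi(u)w$, where $\chi$ is
a scalar function and $w\in\R^n$. The integral of $H$ along the displaced path is harmonic in
$w$, while its kinetic energy is quadratic in $w$. By Liouville's theorem, one nonzero third
derivative of the former lets it exceed the latter by any amount. This excess is what a
timelike curve needs in order to reach a prescribed value of $v$.

The second theorem is about \emph{Brinkmann spacetimes}: connected, time-oriented Lorentzian
manifolds with a parallel null vector field. Costa e Silva and Flores \cite{CF17} conjectured
that Anderson's rigidity theorem for stationary vacuum spacetimes \cite{And00} has an
analogue for this class, with plane waves in the role of Minkowski space.

\begin{theorem}[Null version of Anderson's rigidity theorem]\label{t-anderson}
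Let $(M,g)$ be a four-dimensional Brinkmann spacetime which is Ricci-flat and geodesically
complete. If it is future-distinguishing or past-distinguishing, in particular if it is
strongly causal, then it is the quotient of a plane wave by a group of isometries acting
freely and properly discontinuously.
\end{theorem}

Cairo \cite[Theorem~1.2]{Cai26a} proved this for strongly causal spacetimes that are also
\emph{transversally complete}, meaning that the parallel field $X$ commutes with a complete
field $Y$ satisfying $g(X,Y)=1$. Whether geodesic completeness alone is enough was left open
in \cite[\S1]{CFH18}. We prove Theorem~\ref{t-main} in \S\ref{s-causality} and
Theorem~\ref{t-anderson} in \S\ref{s-anderson}.

\subsection{Relation to previous work}
Ehrlich and Emch \cite{EE92} determined the causality of gravitational plane waves. Flores
and S\'anchez \cite{FS03} proved strong causality whenever $H$ has a quadratic upper bound.
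They also showed that, for certain nonnegative superquadratic $H$, the future of a point is a
whole half-space $\{u>u_0\}$; see also \cite{HRR04} and \cite[Theorem~6.1]{FS08}. We reach
the same conclusion for harmonic $H$. The device of lifting a path in $\R^n$ to a timelike
curve by solving for $v$ is taken from \cite{FS03}. It is developed systematically in
\cite{Min12}.

The one-sided Liouville theorem, Lemma~\ref{l-liouville} below, is classical \cite{BB88},
and we prove it by the standard derivative estimate. Costa e Silva, Flores and Herrera
\cite{CFH18} used it to rule out strong causality for nonquadratic harmonic $H$ independent
of $u$. They apply it to $H$ itself, and must then build a path out of radii and circular
arcs which reaches a point where $H$ is large without losing too much on the way.

The closest work is \cite{Cai26a}, to which we owe the idea of integrating $H$ along a family
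of rescaled excursions before making any estimate. Cairo writes $H$ as the real part of an
entire function, and computes the Fourier coefficients of the integral in the angle of the
excursion. She passes from one coefficient to the $L^1$ norm, then to the positive part, then
to the maximum, and keeps that coefficient nonzero by localizing with a bump function. In
effect this proves a planar Liouville estimate for her family of loops. We observe instead
that the integral is itself a harmonic function of the displacement, and we choose $\chi$ so
that one of its third derivatives is a weighted integral of a fourth power. The complex
analysis, the Fourier series and the localization are then unnecessary. Since the endpoints
of our paths are arbitrary, we also find $I^\pm(p)$ exactly, so the distinguishing condition
can be tested straight from its definition.

For the rigidity theorem, \cite{Cai26a} identifies the universal cover with a pp-wave by
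combining the splitting theorem \cite[Theorem~V.11]{CF17} with \cite[Theorem~3.1]{CFH18}. We
use only a local isometry from a pp-wave, given by Fermi coordinates along a null geodesic.
These coordinates are well known \cite{BFW06}, and Leistner and Schliebner
\cite[Theorem~3]{LS16} use such an exponential map to describe the universal cover when a
complete transversal field exists. Our change is one of order. We first show that the domain
is a plane wave, and its completeness then makes the map a covering.

\subsection{Statement on AI usage}
This paper, including its proofs, was written by Claude, an AI system. The ideas known to
come from other work are credited above.

\subsection{Notation}
We write $p\ll q$ if a future-directed timelike curve runs from $p$ to $q$. The sets
$I^+(p)=\{q:p\ll q\}$ and $I^-(p)=\{q:q\ll p\}$ are open. A spacetime is
\emph{future-distinguishing} if $I^+(p)=I^+(q)$ implies $p=q$, \emph{past-distinguishing} if
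the same holds for $I^-$, and \emph{distinguishing} if both hold. Strongly causal spacetimes
are distinguishing. The letter $D$ always denotes a third-order partial derivative
$\partial_i\partial_j\partial_k$ on $\R^n$; on $H$ it acts in the variable $x$.

\section{Chronological futures in gravitational pp-wave spacetimes}\label{s-causality}

Fix a gravitational pp-wave \eqref{e-pp}. A vector with $du=0$ is never timelike, so we may
choose the time orientation in which $u$ increases strictly along future-directed timelike
curves. Let
\[
N=\{u\in\R: DH(u,x)\neq0\text{ for some $D$ and some }x\in\R^n\}.
\]
This set is open, and it is empty exactly for plane waves.

\begin{theorem}\label{t-connect}
Let $p=(u_0,v_0,x_0)$ and $q=(u_1,v_1,x_1)$, with $u_0<u_1$. If $N$ meets the interval
$(u_0,u_1)$, then $p\ll q$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{t-main}, given Theorem~\ref{t-connect}]
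Suppose that the wave is not a plane wave, and take $u_0\in N$. Being open, $N$ meets every
open interval with $u_0$ as an endpoint. Therefore
\begin{equation}\label{e-half}
I^+(p)=\{u>u_0\},\qquad I^-(p)=\{u<u_0\}\qquad\text{for every $p$ with }u(p)=u_0.
\end{equation}
All these points have the same future and the same past, which proves the first assertion.

For the second, it remains to recall that plane waves are strongly causal. As in
\cite{Cai26a}, we quote this from \cite[Theorem~3.1]{FS03}: the metric \eqref{e-pp} is
strongly causal whenever $H(u,x)\leq a(u)|x|^2+b(u)$ with $a$ and $b$ continuous.
\end{proof}

\begin{remark}
The pointwise statement \cite[Theorem~2.1]{Cai26a} follows too. Let $V\subseteq U$ be
neighborhoods of $p$, with $U$ precompact, and suppose that $N$ accumulates at $u(p)$ from
above. Choose $q\in V$ with $u(q)>u(p)$, and then $r\notin\overline U$ with
$u(r)\in N\cap(u(p),u(q))$. By \eqref{e-half} at $r$, we have $p\ll r\ll q$. So a
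future-directed timelike curve from $p$ leaves $U$ and ends in $V$. The past case is
symmetric.
\end{remark}

We need one fact about harmonic functions.

\begin{lemma}[Liouville]\label{l-liouville}
If a harmonic function $h$ on $\R^n$ is bounded above by a polynomial of degree at most $2$,
then $Dh(0)=0$ for every $D$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t-connect}]
Choose $u_*\in(u_0,u_1)$, $x_*\in\R^n$ and $D$ with $DH(u_*,x_*)\neq0$. Let
$\gamma:[u_0,u_1]\to\R^n$ be a smooth path from $x_0$ to $x_1$ with $\gamma(u_*)=x_*$. For
$w\in\R^n$, put
\[
\gamma_w(u)=\gamma(u)+\chi(u)w,\qquad\text{where}\quad
\chi(u)=(u-u_0)(u_1-u)\,DH(u,\gamma(u)).
\]
Each $\gamma_w$ runs from $x_0$ to $x_1$. Differentiation under the integral sign shows that
$h(w)=\int_{u_0}^{u_1}H(u,\gamma_w(u))\,du$ is harmonic on $\R^n$, and that
\[
Dh(0)=\int_{u_0}^{u_1}\chi(u)^3\,DH(u,\gamma(u))\,du
=\int_{u_0}^{u_1}(u-u_0)^3(u_1-u)^3\,\big(DH(u,\gamma(u))\big)^4\,du>0.
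\]
Since $\int|\dot\gamma_w|^2$ is a quadratic polynomial in $w$, Lemma~\ref{l-liouville}
provides a $w$ such that
\[
h(w)>2(v_1-v_0)+\int_{u_0}^{u_1}|\dot\gamma_w|^2\,du.
\]
Write the difference of the two sides as $\delta(u_1-u_0)$, with $\delta>0$, and define
$v(u)$ by
\[
v(u_0)=v_0,\qquad 2\dot v=H(u,\gamma_w)-|\dot\gamma_w|^2-\delta.
\]
Then $v(u_1)=v_1$. The curve $\sigma(u)=(u,v(u),\gamma_w(u))$ therefore runs from $p$ to $q$,
and $g(\dot\sigma,\dot\sigma)=-\delta<0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l-liouville}]
Choose $C>0$ with $h(w)\leq C(1+|w|^2)$, and a smooth radial function $\varphi$ of integral
$1$ supported in the unit ball $B$. For $R>0$, the harmonic function $k(y)=C(1+R^2)-h(Ry)$ is
nonnegative on $B$. The mean value property of $Dk$, integration by parts, and the mean value
property of $k$ give
\[
R^3|Dh(0)|=\Big|\int\varphi\,Dk\Big|=\Big|\int k\,D\varphi\Big|
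\leq\max|D\varphi|\int_Bk=\max|D\varphi|\,\operatorname{vol}(B)\,k(0).
\]
As $k(0)=O(R^2)$, letting $R\to\infty$ gives $Dh(0)=0$.
\end{proof}

\section{Proof of Theorem \ref{t-anderson}}\label{s-anderson}

Let $(M,g)$ satisfy the hypotheses of the theorem, and let $X$ be its parallel null field. In
this section $R$ is the curvature tensor.

\begin{lemma}\label{l-fermi}
There is a local isometry $\Phi:P\to M$ from a gravitational pp-wave $P=\R^4$.
\end{lemma}

\begin{proof}
At any point, complete $X$ to a basis $X,Z,E_1,E_2$, where $Z$ is null, $g(X,Z)=1$, and
$E_1,E_2$ are orthonormal and orthogonal to $X$ and $Z$. Because $X$ is parallel, the
curvature tensor vanishes when any argument is $X$. Thus for every vector $A$,
\[
0=\Ric(A,E_1)=g(R(E_1,E_2)E_2,A),\qquad 0=\Ric(A,E_2)=-g(R(E_1,E_2)E_1,A).
\]
The skew-adjoint map $R(E_1,E_2)$ therefore vanishes on the hyperplane
$X^\perp=\operatorname{span}(X,E_1,E_2)$, and so is zero. Hence
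\begin{equation}\label{e-flat}
R(A,B)=0\qquad\text{for all }A,B\in X^\perp.
\end{equation}

Fix one such basis, and parallel transport it along the geodesic $c:\R\to M$ with initial
velocity $Z$. By geodesic completeness we can define, on all of $\R^4$,
\[
\Phi(u,v,x)=\exp_{c(u)}(vX+x^1E_1+x^2E_2).
\]
To compute $d\Phi$ at $(u,v,x)$, parallel transport the basis further along the geodesic
$s\mapsto\Phi(u,sv,sx)$, whose velocity $T$ lies in $X^\perp$. The derivatives of
$\Phi(u,sv,sx)$ in $v$, $x^i$ and $u$ solve the Jacobi equation $J''=R(T,J)T$, with initial
data $(J,J')=(0,X)$, $(0,E_i)$ and $(Z,0)$ respectively. By \eqref{e-flat}, the first two
solutions are $sX$ and $sE_i$. The last satisfies
\[
g(J'',A)=g(R(T,A)T,J)=0\qquad\text{for all }A\in X^\perp,
\]
so $J''$, and with it $J-Z$, is a multiple of $X$. Setting $s=1$, we obtain
\[
d\Phi(\partial_v)=X,\qquad d\Phi(\partial_{x^i})=E_i,\qquad d\Phi(\partial_u)=Z-\tfrac12HX
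\]
for a smooth function $H$ on $\R^4$. Thus $\Phi^*g=2\,du\,dv-H\,du^2+|dx|^2$, and $\Phi$ is a
local isometry for this metric. Finally, $H$ is independent of $v$ because $X$ is a Killing
field, and harmonic in $x$ because $\Ric=0$.
\end{proof}

After reversing the time orientation of $M$ if necessary, we may assume that $\Phi$ preserves
time orientation. Suppose that $P$ is not a plane wave. Take $u_0\in N$, and two points $p,q$
of the hyperplane $\{u=u_0\}$ with $\Phi(p)\neq\Phi(q)$; they exist because $\Phi$ is locally
injective. If $\Phi(q)\ll r$, then $\Phi^{-1}(I^-(r))$ is a neighborhood of $q$, so it
contains a point $q'$ with $u(q')>u_0$. By \eqref{e-half} we have $p\ll q'$, and hence
$\Phi(p)\ll\Phi(q')\ll r$. Exchanging $p$ and $q$, we conclude that
$I^+(\Phi(p))=I^+(\Phi(q))$. The same argument applies to $I^-$, and this contradicts the
causality hypothesis on $M$.

So $P$ is a plane wave. Its geodesic equations are
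\[
\ddot u=0,\qquad \ddot x=-\tfrac12\dot u^2\,\nabla_xH,\qquad
\ddot v=\tfrac12\dot u^2\,\partial_uH+\dot u\,\dot x\cdot\nabla_xH.
\]
The second is an inhomogeneous linear equation for $x$, and the third is solved by
integration, so $P$ is geodesically complete. A local isometry from a geodesically complete
semi-Riemannian manifold to a connected one is a covering map \cite[Corollary~7.29]{ONe83}.
Since $P$ is simply connected, $M$ is the quotient of $P$ by the deck group of $\Phi$, which
acts freely and properly discontinuously by isometries. \qed

\begin{remark}
Neither geodesic completeness nor the causality hypothesis can be omitted from
Theorem~\ref{t-anderson}. For the first, see the example with bounded wave fronts in
\cite[Remark~3.1]{Cai26a}. For the second, see the counterexample to the Ehlers--Kundt
conjecture in \cite{Cai26b}.
\end{remark}

\end{document}
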